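\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mcY}{\mathcal Y}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Quantum spin BO and half-wave maps hierarchies]{Quantum hierarchies of the spin Benjamin--Ono and half-wave maps equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

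\begin{abstract}
The spin Benjamin--Ono (BO) equation and the half-wave maps equation are nonlocal integrable PDEs for a matrix-valued field. We solve the problem of quantizing both of them on the circle. We show that the Toeplitz Lax operator built from the $\gl_N$ currents of an arbitrary level produces a Yangian in closed form, and hence commuting Hamiltonians. For $N=1$ this is the quantum BO hierarchy of Nazarov and Sklyanin. We prove a quantum Lax equation, solve the Heisenberg equations by an explicit formula, and compute the joint spectrum on Verma modules. At the critical level we obtain a quantum half-wave maps hierarchy, whose spectrum for generic spin is simple and is indexed by pairs of strict partitions.
\end{abstract}


\maketitle

\section{Introduction}

Many-body systems with an inverse square interaction are closely connected with nonlocal soliton equations. For the Calogero--Sutherland system the relevant equation is the Benjamin--Ono (BO) equation. For particles with spin it is the \emph{spin BO equation} of Berntson, Langmann and Lenells~\cite{BLL22}, which we write as
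\begin{equation}\label{eq:sBO}
U_t+UU_x+U_xU+\kappa|D|U_x+i[U,|D|U]=0,\qquad D:=-i\partial_x.
\end{equation}
Here $U=\sum_{n\in\mbZ}U_ne^{inx}$ is an $N\times N$ matrix and $\kappa$ is a constant. If $\kappa=0$, $N=2$, $\tr U=0$ and $U^2$ is constant, then~\eqref{eq:sBO} becomes the \emph{half-wave maps equation}~\cite{ZS15,LS18}
\begin{equation}\label{eq:HWM}
U_t+i[U,|D|U]=0,
\end{equation}
the continuum limit of the classical Haldane--Shastry spin chain. Both equations have Lax pairs made of Toeplitz operators~\cite{GL18,Ger23a}.

\medskip

For $N=1$ the quantum theory is well understood. Nazarov and Sklyanin~\cite{NS13} quantized the Lax operator and proved that a matrix element of its resolvent generates commuting Hamiltonians, with the Jack functions as eigenvectors. Their operator was recently extended to tensor products of scalar Fock spaces in~\cite{Mic26}. For $N\ge2$, the spin Calogero--Sutherland system and the Haldane--Shastry chain have been realized on modules of level one over the current algebra~\cite{HHTBP92,Ugl98}, see also~\cite{KMS17}. These realizations do not quantize the equations above. In~\eqref{eq:sBO} the level is proportional to $\kappa/\hbar$ and has to be arbitrary, while the pointwise constraint in~\eqref{eq:HWM} calls for the large center that appears at the critical level. To our knowledge, neither equation has been quantized together with its Lax structure.

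\medskip

It turns out that the classical Lax operator needs no correction, provided that the diagonal currents get one extra central term. With the commutation relations~\eqref{eq:currents} below, the first nontrivial Hamiltonian of the quantum spin BO hierarchy is
\begin{equation}\label{eq:H}
H=\tr\bigg(\sum_{i,j\ge1}U_{-i}U_{i-j}U_j+\sum_{i\ge1}(U_0+\kappa i)U_{-i}U_i+\frac13U_0^3-\frac N6U_0^2\bigg),
\end{equation}
and that of the quantum half-wave maps hierarchy is
\begin{equation}\label{eq:Q}
Q=\sum_{n\ge1}n\tr(U_{-n}U_n).
\end{equation}

\medskip

We prove the following results.
\begin{enumerate}
\item For all $N$ and $\kappa$, the corner block of the resolvent of the quantum Lax operator generates a representation of the Yangian of $\gl_N$. Its center gives commuting Hamiltonians, including $H$, by a closed formula (Theorem~\ref{theorem:commutativity}).

\smallskip

\item The flow of $H$ has a quantum Lax representation and is a quantization of~\eqref{eq:sBO}. The Heisenberg equations are solved explicitly (Theorem~\ref{theorem:Lax}).

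\smallskip

\item The joint spectrum of the hierarchy on any Verma module is given by a product formula (Theorem~\ref{theorem:spectrum}).

\smallskip

\item For $N=2$ at the critical level, $Q$ has a Yangian symmetry and belongs to a commuting family. For generic spin we find its spectrum, and we solve its Heisenberg equations (Theorem~\ref{theorem:HWM}).
\end{enumerate}

\medskip

The closest earlier work is in representation theory. The existence of a Yangian action on modules of arbitrary level over $\widehat{\gl}_N$ is known from the evaluation map of the affine Yangian~\cite{Gua07,Kod21}, which is defined by formulas for the generators of low degree. Moreover, eigenvalues of the form~\eqref{eq:eigenvalues} are those of the affine Gelfand--Tsetlin bases of~\cite{FFNR11}. We do not claim these two facts as new, and we do not use them. What we add is the Lax formula for all generators, the identification with the two PDEs, the solution of the dynamics, and the theory at the critical level. Our solution formula is a quantum version of the classical formulas of G\'erard~\cite{Ger23b} and G\'erard--Lenzmann~\cite{GL24}. We do not treat the finite depth versions of the equations, or the spectrum of $Q$ for integer and half-integer spin.

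\medskip

\section{The quantum hierarchies and our results}

\subsection{The current algebra}

Fix $N\ge1$ and $\kappa\in\mbC$, and set
$$
\alpha:=\kappa+N.
$$
Consider the algebra generated by $E_{ab}(n)$, $1\le a,b\le N$, $n\in\mbZ$, with the relations
\begin{equation}\label{eq:currents}
[E_{ab}(m),E_{cd}(n)]=\delta_{bc}E_{ad}(m+n)-\delta_{ad}E_{cb}(m+n)+m\delta_{m+n,0}(\kappa\delta_{ad}\delta_{bc}+\delta_{ab}\delta_{cd}).
\end{equation}
Let $U_n$ be the matrix with the entries $E_{ab}(n)$. If $P$ is the flip of $\mbC^N\otimes\mbC^N$ and superscripts indicate the tensor factor, then~\eqref{eq:currents} reads
\begin{equation}\label{eq:matrix currents}
[U^{(1)}_m,U^{(2)}_n]=\big(U^{(1)}_{m+n}-U^{(2)}_{m+n}\big)P+m\delta_{m+n,0}(\kappa P+1).
\end{equation}
The element $\tr U_0$ is central. All modules $M$ are assumed to be \emph{smooth}: every vector is killed by the $E_{ab}(n)$ with $n$ large enough.

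\medskip

To take the classical limit, we treat $\kappa$ as a variable, give degree one to $\kappa$ and to all $E_{ab}(n)$, and pass to the associated graded algebra. It is commutative and carries the usual Poisson bracket of currents of level $\kappa$. The term $\delta_{ab}\delta_{cd}$ in~\eqref{eq:currents} does not contribute to this bracket.

\medskip

\subsection{The quantum spin BO hierarchy}

The \emph{quantum Lax operator} $L$ acts on $M\otimes\mbC^N[z]$. In the basis $1,z,z^2,\ldots$ it has the blocks
$$
L_{ij}:=U_{i-j}+\kappa i\delta_{ij},\qquad i,j\ge0.
$$
Denote by $\iota$ the inclusion of constant polynomials, by $\pi$ the evaluation at $z=0$, and by $S$ the multiplication by $z$. Let $S^*f:=(f-f(0))/z$. We define
$$
G(u):=\pi(u-L)^{-1}\iota=\sum_{k\ge0}G_ku^{-k-1},\qquad T(u):=G(u)^{-1}.
$$
The coefficients of these series are $N\times N$ matrices of operators on $M$. By the Schur complement formula,
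$$
T(u)=u-U_0-\sum_{k\ge1}A_ku^{-k},\qquad A_k=\sum_{i_1,\ldots,i_k\ge1}U_{-i_1}L_{i_1i_2}\cdots L_{i_{k-1}i_k}U_{i_k}.
$$
For $N=1$ and $U_0=0$, the $A_k$ are the Hamiltonians of~\cite{NS13} with the Jack parameter $\alpha$. In general, we define the Hamiltonians $H_k$ by
\begin{equation}\label{eq:Hk}
\sum_{k\ge0}H_ku^{-k-1}:=1-\frac1N\tr\big(T(u-N)G(u)\big).
\end{equation}
The right-hand side equals $\tr\big[(1+A_1u^{-2}+(NA_1+2A_2)u^{-3}+\ldots)G(u)\big]$. The matrix $A_1$ transforms in the adjoint representation of the zero modes, so $\tr(A_1U_0)=\tr(U_0A_1)$. Hence
$$
H_0=N,\quad H_1=\tr U_0,\quad H_2=\tr(U_0^2+2A_1),\quad H_3=\tr(U_0^3+3U_0A_1+3A_2+NA_1),
$$
and the operator~\eqref{eq:H} is $H=\frac13H_3-\frac N6H_2$. Its classical limit is $\frac1{2\pi}\int_0^{2\pi}\tr\big(\frac13U^3+\frac\kappa2U|D|U\big)dx$.

\begin{theorem}\label{theorem:commutativity}
On any smooth module we have
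\begin{equation}\label{eq:RTT}
(u-v+P)\,T^{(1)}(u)T^{(2)}(v)=T^{(2)}(v)T^{(1)}(u)\,(u-v+P).
\end{equation}
The Hamiltonians $H_k$ commute with each other and with all entries of the matrices $U_0,A_1,A_2,\ldots$.
\end{theorem}

\medskip

The second operator of the Lax pair is
$$
B:=\sum_{j\ge1}S^j(2L+\kappa)(S^*)^j,\qquad B_{ij}=2\min(i,j)U_{i-j}+\kappa i^2\delta_{ij}.
$$

\begin{theorem}\label{theorem:Lax}{\ }
\begin{enumerate}
\item We have $[H,L]=\alpha[L,B]$. In particular, $[H,U_0]=0$ and, for $n\ge1$,
\begin{align}
[H,U_n]&=-\alpha\bigg(2\sum_{j\ge1}\min(j,n)U_{n-j}U_j+\kappa n^2U_n\bigg),\label{eq:Heisenberg plus}\\
[H,U_{-n}]&=\alpha\bigg(2\sum_{j\ge1}\min(j,n)U_{-j}U_{j-n}+\kappa n^2U_{-n}\bigg).\label{eq:Heisenberg minus}
\end{align}

\item Let $\alpha\ne0$ and $U_n(t):=e^{itH/\alpha}U_ne^{-itH/\alpha}$. Then, for $n\ge0$, as power series in $t$,
\begin{equation}\label{eq:explicit}
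U_n(t)=\pi\big(e^{-it(2L+\kappa)}S^*\big)^nL\iota,\qquad U_{-n}(t)=\pi L\big(Se^{it(2L+\kappa)}\big)^n\iota.
\end{equation}
\end{enumerate}
\end{theorem}

\medskip

Note that $n+|j|-|n-j|$ equals $2\min(j,n)$ for $j\ge1$ and vanishes for $j\le0$. So equations~\eqref{eq:Heisenberg plus} and~\eqref{eq:Heisenberg minus} say that $U_t=\frac i\alpha[H,U]$ is exactly equation~\eqref{eq:sBO} written in Fourier modes.

\medskip

\subsection{The spectrum}

Let us arrange the currents in a $\mbZ\times\mbZ$ matrix $\mathcal L$:
$$
\mathcal L_{a+Nn,\,b+Nm}:=E_{ab}(n-m)+\kappa n\delta_{ab}\delta_{nm}.
$$
Denote by $\mathcal L_{\ge i}$ its submatrix with both indices at least $i$, so that $L=\mathcal L_{\ge1}$. We set
$$
\mcY_i(u):=\Big(\big((u-\mathcal L_{\ge i})^{-1}\big)_{ii}\Big)^{-1},\qquad Z(u):=\prod_{i=1}^N\mcY_i(u-i+1).
$$
Clearly, $\mcY_{i+N}(u)=\mcY_i(u-\kappa)$. We will see in Section~\ref{subsection:Yangian} that the coefficients of the $\mcY_i(u)$ commute and that
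\begin{equation}\label{eq:Liouville}
\sum_{k\ge0}H_ku^{-k-1}=1-\frac{Z(u-1)}{Z(u)}.
\end{equation}

\medskip

For $h\in\mbC^N$, the \emph{Verma module} $M_h$ is generated by a vector $v$ with the relations $\mathcal L_{ij}v=0$ for $i>j$ and $E_{aa}(0)v=h_av$. It is graded by $\deg v=0$ and $\deg\mathcal L_{ij}=j-i$. By the PBW theorem, its graded dimension is $\prod_{k\ge1}(1-q^k)^{-N}$, which is the generating series of $N$-tuples of partitions $\mu=(\mu^1,\ldots,\mu^N)$. We extend our notation to all $j\in\mbZ$ by $h_{j+N}:=h_j+\kappa$ and $\mu^{j+N}:=\mu^j$, and define
\begin{equation}\label{eq:eigenvalues}
y_i^\mu(u):=(u-h_i+\mu^i_1)\prod_{k\ge1}\frac{u-h_{i+k}-k+\mu^{i+k}_{k+1}}{u-h_{i+k}-k+\mu^{i+k}_k}.
\end{equation}
Denote by $H_\emptyset$ and $Z_\emptyset(u)$ the eigenvalues of $H$ and $Z(u)$ on $v$.

\begin{theorem}\label{theorem:spectrum}
Let $N\ge2$. The joint eigenvalues of the series $\mcY_i(u)$ on $M_h$, counted with algebraic multiplicity, are $y_i^\mu(u)$, where $\mu$ runs over all $N$-tuples of partitions. The corresponding eigenvalue of $H$ is
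\begin{equation}\label{eq:eigenvalue of H}
H_\emptyset+\alpha\sum_{k\ge1}\mu^k_k\big(2h_k+2k+\kappa-1-\mu^k_k\big).
\end{equation}
If $h_j-h_k\notin\mbZ$ for all integers $j\ne k$, then the joint spectrum is simple.
\end{theorem}

\medskip

For $N=1$, formula~\eqref{eq:eigenvalues} gives the eigenvalues on the Jack functions found in~\cite{NS13}.

\medskip

\subsection{The quantum half-wave maps hierarchy}

Let $N=2$ and $\kappa=-2$, so that $\alpha=0$. The traceless currents then have the critical level. The elements $\tr U_n$ are central, and so are the Sugawara elements
$$
\Theta_n:=\sum_{m<0}\tr(U_mU_{n-m})+\sum_{m\ge0}\tr(U_{n-m}U_m).
$$
Let $\mcR_s$ be the irreducible graded quotient of the Verma module $M_{(-s,s)}$ of spin $s\in\mbC$. A central element of nonzero degree acts on it by zero. Thus, on $\mcR_s$ the field $U$ is traceless and the normally ordered $\tr U^2$ is constant, as required in~\eqref{eq:HWM}.

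\medskip

We will see that $Z(u)$ is a scalar at $\kappa=-2$, so the Hamiltonians have to be taken from the next order. Using a PBW basis, identify the spaces $M_{(-s,s)}$ for all $\kappa$, and define
$$
K(u):=\lim_{\kappa\to-2}\frac1\alpha\left(1-\frac{Z(u)}{Z_\emptyset(u)}\right).
$$
A partition is called \emph{strict} if its nonzero parts are distinct.

\begin{theorem}\label{theorem:HWM}{\ }
\begin{enumerate}
\item The limit $K(u)$ exists and descends to $\mcR_s$. Its coefficients commute with each other and with the entries of $T(u)$. The operator $Q$ on $\mcR_s$ is a linear combination of them.

\smallskip

\item On $\mcR_s$ we have $[Q,L]=[L,B]$, and the operators $e^{itQ}U_{\pm n}e^{-itQ}$ are given by~\eqref{eq:explicit} with $\kappa=-2$.

\smallskip

\item Let $2s\notin\mbZ$. Then the joint spectrum of $\mcY_1(u),\mcY_2(u),K(u)$ on $\mcR_s$ is simple and is indexed by pairs $\mu=(\mu^1,\mu^2)$ of strict partitions. The eigenvalues of $\mcY_i(u)$ are $y^\mu_i(u)$, and those of $K(u)$ and $Q$ are, respectively,
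\begin{gather}
\sum_{k\ge1}\left(\frac1{u-h_k-k+1}-\frac1{u-h_k-k+1+\mu^k_k}\right),\label{eq:eigenvalue of K}\\
\sum_{k\text{ even}}\mu^2_k\big(2s+1-\mu^2_k\big)-\sum_{k\text{ odd}}\mu^1_k\big(2s+1+\mu^1_k\big).\label{eq:eigenvalue of Q}
\end{gather}
\end{enumerate}
\end{theorem}

\medskip

For example, the vector $E_{21}(-1)^mv$ corresponds to $\mu=((m),\emptyset)$, and $Q$ multiplies it by $-m(2s+1+m)$.

\medskip

\section{Proof of the commutativity}

\subsection{Two copies of the Lax operator}\label{subsection:two copies}

We work in $M\otimes\mbC^N[z_1]\otimes\mbC^N[z_2]$. The copies of $L,\pi,\iota,S,S^*$ that belong to the two auxiliary factors get the subscripts $1$ and $2$. Let $\sigma$ be the exchange of these factors, $(\sigma f)(z_1,z_2)=Pf(z_2,z_1)$. For a Laurent series $\Phi(z_1,z_2)$, denote by $\langle\Phi\rangle$ the operator that multiplies by $\Phi$ and then discards all monomials having a negative exponent. Then
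$$
L_1=\langle U^{(1)}(z_1)\rangle+\kappa D_1,\qquad L_2=\langle U^{(2)}(z_2)\rangle+\kappa D_2,
$$
where $U(z):=\sum U_nz^n$ and $D_j:=z_j\partial/\partial z_j$. We set
\begin{gather*}
\phi:=\sum_{m\ge1}(z_2/z_1)^m,\qquad\phi':=\sum_{m\ge1}(z_1/z_2)^m,\qquad b:=\langle\phi\rangle,\qquad b':=\langle\phi'\rangle=\sigma b\sigma,\\
X:=L_1-b\sigma,\qquad X':=\sigma X\sigma=L_2-b'\sigma.
\end{gather*}
Since $\pi_2b=0$ and $b\iota_1=0$, we have
\begin{equation}\label{eq:intertwining}
\pi_2X=L_1\pi_2,\qquad X\iota_2=\iota_2L_1,\qquad\pi_1X'=L_2\pi_1,\qquad X'\iota_1=\iota_1L_2.
\end{equation}

\begin{lemma}\label{lemma:Hecke}
We have $[X,X']=(X-X')\sigma$.
\end{lemma}
\begin{proof}
We expand
\begin{equation}\label{eq:four terms}
[X,X']=[L_1,L_2]-(L_1b'-b'L_2)\sigma+(L_2b-bL_1)\sigma+b^2-(b')^2.
\end{equation}
Let $V:=U^{(1)}(z_1)-U^{(2)}(z_2)$, $\delta:=1+\phi+\phi'$ and $C:=\big\langle\sum_{m\in\mbZ}m(z_1/z_2)^m\big\rangle$. Using~\eqref{eq:matrix currents} and $z_1\delta=z_2\delta$, we get
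$$
[L_1,L_2]=\langle V\delta\rangle\sigma+\kappa PC+C.
$$
We now collect the terms of~\eqref{eq:four terms} in three groups.

\medskip

\underline{The terms with currents}. The series $\phi'$ raises the degree in $z_1$ and lowers the degree in~$z_2$. Therefore $\langle U^{(1)}(z_1)\rangle b'-b'\langle U^{(2)}(z_2)\rangle=\langle V\phi'\rangle$. In the same way, $\langle U^{(2)}(z_2)\rangle b-b\langle U^{(1)}(z_1)\rangle=-\langle V\phi\rangle$. The total contribution is $\langle V(\delta-\phi-\phi')\rangle\sigma=\langle V\rangle\sigma$.

\medskip

\underline{The terms with $\kappa$}. Apply them to $f=z_1^lz_2^kw$, where $w\in M\otimes\mbC^N\otimes\mbC^N$. We have
$$
PCf=\sum_{m=-k}^l(k+m-l)z_1^{k+m}z_2^{l-m}Pw.
$$
The vector $(D_1b'-b'D_2)\sigma f$ is the part of this sum with $m>0$, and $(bD_1-D_2b)\sigma f$ is the part with $m<0$. Only $m=0$ survives, so the contribution is $\kappa(D_1-D_2)\sigma$.

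\medskip

\underline{The remaining terms}. We have $b^2=\big\langle\sum_{m\ge1}(m-1)(z_2/z_1)^m\big\rangle$, and similarly for $(b')^2$. Hence $C+b^2-(b')^2=b'-b$.

\medskip

The sum of the three contributions is $(L_1-L_2)\sigma+b'-b=(X-X')\sigma$.
\end{proof}

\begin{remark}
Lemma~\ref{lemma:Hecke} is the relation satisfied by the exchange operators of Polychronakos~\cite{Pol92}. For $N=1$, the view of $L$ as a Dunkl operator is due to Sergeev and Veselov~\cite{SV15}. Actions of degenerate Hecke algebras built from currents go back to Cherednik, see~\cite{AST98}. The next step follows the pattern of Olshanski's centralizer construction~\cite[Chapter~8]{Mol07}.
\end{remark}

\medskip

Let us prove~\eqref{eq:RTT}. We have
$$
\sigma(u-X)(v-X')-(v-X')(u-X)\sigma=(u-v)(X'-X)\sigma.
$$
So, for $R:=u-v+\sigma$, Lemma~\ref{lemma:Hecke} gives $R(u-X)(v-X')=(v-X')(u-X)R$, that is,
\begin{equation}\label{eq:R and resolvents}
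(u-X)^{-1}(v-X')^{-1}R=R(v-X')^{-1}(u-X)^{-1}.
\end{equation}
By~\eqref{eq:intertwining},
$$
\pi_1\pi_2(u-X)^{-1}(v-X')^{-1}\iota_1\iota_2=\pi_1(u-L_1)^{-1}\pi_2\iota_1(v-L_2)^{-1}\iota_2=G^{(1)}(u)G^{(2)}(v),
$$
and the opposite order of the resolvents gives $G^{(2)}(v)G^{(1)}(u)$. Since $\sigma\iota_1\iota_2=\iota_1\iota_2P$ and $\pi_1\pi_2\sigma=P\pi_1\pi_2$, equation~\eqref{eq:R and resolvents} implies
$$
G^{(1)}(u)G^{(2)}(v)(u-v+P)=(u-v+P)G^{(2)}(v)G^{(1)}(u).
$$
This is equivalent to~\eqref{eq:RTT}.

\medskip

\subsection{Consequences of the Yangian relation}\label{subsection:Yangian}

Relation~\eqref{eq:RTT} means that $-u^{-1}T(-u)$ satisfies the defining relations of the Yangian of $\gl_N$. Consider the Gauss decomposition
$$
T(u)=T^+(u)\diag(\mcY_1(u),\ldots,\mcY_N(u))T^-(u),
$$
with $T^+$ upper and $T^-$ lower unitriangular. The diagonal entries are the series $\mcY_i(u)$ defined above, because Schur complements can be taken in stages. For $N\ge2$, define operators $e[p]$ and $f[p]$, linear in $p\in\mbC[\xi]$, by
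$$
T^-_{21}(u)=\sum_{r\ge0}e[\xi^r]u^{-r-1},\qquad T^+_{12}(u)=\sum_{r\ge0}f[\xi^r]u^{-r-1}.
$$
We need two standard facts, see \cite[Sections~1.7--1.11 and~3.1]{Mol07} and \cite[Section~5]{BK05}. To compare with these sources, replace $u$ by $-u$ and reverse the order of the indices.
\begin{itemize}
\item The coefficients of the $\mcY_i(u)$ commute. The quantum determinant $Z(u)$ commutes with the entries of $T(v)$, and the quantum Liouville formula $\frac1N\tr\big(T(u-N)T(u)^{-1}\big)=Z(u-1)/Z(u)$ holds.

\smallskip

\item Let $g_1:=\frac{u-\xi-1}{u-\xi}$, $g_2:=\frac{u-\xi+1}{u-\xi}$ and $g_j:=1$ for $3\le j\le N$, expanded in powers of $u^{-1}$. Then
\begin{gather}
\mcY_j(u)f[p]\mcY_j(u)^{-1}=f[g_jp],\qquad\mcY_j(u)e[p]\mcY_j(u)^{-1}=e[g_j^{-1}p],\label{eq:conjugation}\\
\big[e[p],f[q]\big]=\text{the coefficient of $u^{-1}$ in }\;p(u)q(u)\mcY_1(u)\mcY_2(u)^{-1}.\label{eq:ef}
\end{gather}
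\end{itemize}
The first fact gives~\eqref{eq:Liouville} and completes the proof of Theorem~\ref{theorem:commutativity}.

\medskip

\section{Proof of the Lax equation and of the explicit formula}\label{section:Lax}

\subsection{Operators commuting with $L$}

We keep the notation of Section~\ref{subsection:two copies}. Let $Y:=X-\sigma$ and
$$
X_k:=\pi_1X^k\iota_1,\qquad Y_k:=\pi_1Y^k\iota_1.
$$
These operators act on $M\otimes\mbC^N\otimes\mbC^N[z]$, where $z=z_2$. In this section $L,S,S^*$ and the projector $\eps:=\iota\pi=1-SS^*$ refer to the last factor, and $\tr_1$ is the trace over the factor $\mbC^N$.

\begin{lemma}\label{lemma:moments}
The operators $Y_k$ commute with $L$, and
\begin{equation}\label{eq:blocks}
X_k=G_k^{(1)}\eps+SY_kS^*.
\end{equation}
Moreover, with $p:=P\eps$, we have $Y_1=U_0^{(1)}-P$ and
\begin{equation}\label{eq:differences}
X_1-Y_1=p,\quad X_2-Y_2=Lp+pL-1,\quad X_3-Y_3=L^2p+LpL+pL^2-2L-Y_1.
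\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lemma:Hecke} says that $[Y,X']=0$. By~\eqref{eq:intertwining}, this implies $[Y_k,L]=0$. Next, $b=\sum_{m\ge1}S_2^m(S_1^*)^m$, so $S_2^*b=(1+b)S_1^*$ and $S_2^*X=YS_2^*$. Together with $\pi_2X=L_1\pi_2$, this gives~\eqref{eq:blocks}.

\medskip

Let $\eta:=(u-Y)^{-1}$ and $\rho:=(u-X')^{-1}$. These series commute. From $X'\sigma=\sigma Y+1$ we get $\sigma\eta=\rho(\sigma-\eta)$, and therefore
$$
(u-X)^{-1}=\sigma\rho\sigma=\eta+\sigma\eta\rho=\eta(1-\rho^2)+\rho\sigma\rho.
$$
We apply $\pi_1$ on the left and $\iota_1$ on the right. Since $\pi_1\sigma\iota_1=p$, we obtain
$$
\sum_{k\ge0}X_ku^{-k-1}=\big(1-(u-L)^{-2}\big)\sum_{k\ge0}Y_ku^{-k-1}+(u-L)^{-1}p(u-L)^{-1},
$$
which proves~\eqref{eq:differences}. Finally, \eqref{eq:blocks} and~\eqref{eq:differences} give $Y_1=(U_0^{(1)}-P)\eps+SY_1S^*$, and iterating this equation we find $Y_1=U_0^{(1)}-P$.
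\end{proof}

\medskip

\subsection{The Lax equation}

For a sequence of matrices $G_\bullet=(G_1,G_2,G_3)$, let
$$
F(G_\bullet):=\tr_1\Big(G_3-G_2G_1+\frac13G_1^3-\frac N6G_1^2\Big).
$$
For the coefficients of $G(u)$ we have $G_1=U_0$, $G_2=U_0^2+A_1$ and $G_3=U_0^3+U_0A_1+A_1U_0+A_2$. So $F(G_\bullet)=H$, and~\eqref{eq:blocks} gives
\begin{equation}\label{eq:FX}
F(X_\bullet)=H\eps+SF(Y_\bullet)S^*.
\end{equ�ation}
```

Correction of the last line above and the remainder of the paper follow; the source continues from the display labelled `eq:FX`, whose closing line should read `\end{equation}`.

```latex
Let us compute $F(X_\bullet)-F(Y_\bullet)$ using~\eqref{eq:differences}. We use the rule $\tr_1(A^{(1)}P)=\tr_1(PA^{(1)})=A^{(2)}$ and the notation $a:=\eps L\eps=U_0^{(2)}\eps$. Note that $Y_1$ commutes with $L$ and $\eps$. Since $\tr_1(pY_1)=a-N\eps$ and $\tr_1(X_2p)=\eps L^2\eps$, we have
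\begin{align*}
\tr_1(X_3-Y_3)&=L^2\eps+L\eps L+\eps L^2-2NL-\tr_1Y_1,\\
\tr_1(X_2X_1-Y_2Y_1)&=\tr_1\big(X_2p+(X_2-Y_2)Y_1\big)=\eps L^2\eps+L(a-N\eps)+(a-N\eps)L-\tr_1Y_1.
\end{align*}
Further, $X_1^k-Y_1^k=\big((U_0^{(1)})^k-(U_0^{(1)}-P)^k\big)\eps$. By~\eqref{eq:matrix currents},
$$
\tr_1\big(U_0^{(1)}PU_0^{(1)}\big)\eps=\tr_1\big(U_0^{(1)}U_0^{(2)}P\big)\eps=a^2-Na+(\tr U_0)\eps,
$$
and so
$$
\tr_1(X_1^2-Y_1^2)=2a-N\eps,\qquad\tr_1(X_1^3-Y_1^3)=3a^2-2Na+(1-\tr U_0)\eps.
$$
Set $\gamma:=\frac13(1-\tr U_0)+\frac{N^2}6$, which is central. Adding up, we get
\begin{multline*}
F(X_\bullet)-F(Y_\bullet)=\big(L^2\eps+\eps L^2-\eps L^2\eps+L\eps L-La-aL+a^2\big)\\
+N(L\eps+\eps L-a)-2NL+\gamma\eps.
\end{multline*}
The two expressions in parentheses are $L^2-(L')^2$ and $L-L'$, where
$$
L':=(1-\eps)L(1-\eps)=S(L+\kappa)S^*.
$$

\medskip

Consider the operator $\widehat H:=F(Y_\bullet)+L^2-NL+\gamma$. By Lemma~\ref{lemma:moments}, it commutes with $L$. By the last computation and~\eqref{eq:FX},
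\begin{align*}
\widehat H&=F(X_\bullet)+(L')^2+NL'+\gamma(1-\eps)\\
&=H\eps+S\big(F(Y_\bullet)+(L+\kappa)^2+N(L+\kappa)+\gamma\big)S^*\\
&=H\eps+S\big(\widehat H+\alpha(2L+\kappa)\big)S^*.
\end{align*}
Iterating, we find $\widehat H=H+\alpha B$. Thus $[H,L]=\alpha[L,B]$. The blocks $(0,0)$, $(n,0)$ and $(0,n)$ of this equation are the three formulas in part~1 of Theorem~\ref{theorem:Lax}.

\medskip

\subsection{The explicit formula}\label{subsection:explicit}

Let $\mcE$ be any operator on $M$ such that $[\mcE,L]=[L,B]$, for example $\mcE=H/\alpha$. Then $\widehat\mcE:=\mcE+B$ commutes with $L$. The definition of $B$ gives
$$
\pi\widehat\mcE=\mcE\pi,\qquad\widehat\mcE\iota=\iota\mcE,\qquad S^*\widehat\mcE=(\widehat\mcE+2L+\kappa)S^*,\qquad\widehat\mcE S=S(\widehat\mcE+2L+\kappa).
$$
Since $U_n=\pi(S^*)^nL\iota$ for $n\ge0$, we obtain
$$
U_ne^{-it\mcE}=\pi(S^*)^ne^{-it\widehat\mcE}L\iota=e^{-it\mcE}\pi\big(e^{-it(2L+\kappa)}S^*\big)^nL\iota.
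$$
The formula for $U_{-n}=\pi LS^n\iota$ follows in the same way. This proves part~2 of Theorem~\ref{theorem:Lax}.

\medskip

\section{Proof of the formula for the spectrum}\label{section:spectrum}

In this section $N\ge2$.

\subsection{Ladder operators}

Let us cut $\mathcal L_{\ge2}$ into $N\times N$ blocks. Up to a cyclic relabeling of the indices, we get the Lax operator of the currents
$$
E_{ab}(n+\delta_{a1}-\delta_{b1})+\kappa\delta_{a1}\delta_{b1}\delta_{n0},
$$
and a direct substitution shows that they also satisfy~\eqref{eq:currents}. Therefore, Section~\ref{subsection:Yangian} applies to every matrix $\mathcal L_{\ge i}$. We obtain operators $e_i[p]$ and $f_i[p]$ of degrees $-1$ and $1$ that satisfy~\eqref{eq:conjugation} and~\eqref{eq:ef}, with $\mcY_1,\ldots,\mcY_N$ replaced by $\mcY_i,\ldots,\mcY_{i+N-1}$. Up to sign, $e_i[1]=-\mathcal L_{i+1,i}$ and $f_i[1]=-\mathcal L_{i,i+1}$ are the Chevalley generators of $\widehat{\fsl}_N$.

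\medskip

Let $W=\bigoplus W_n$ be a graded quotient of $M_h$. Let $\mcA$ be a commuting family of operators of degree zero on $W$ that includes the coefficients of all series $\log(u^{-1}\mcY_j(u))$. Suppose that for all $a\in\mcA$ and $i\in\mbZ$ we are given polynomials $a_i\in\mbC[\xi]$ such that
\begin{equation}\label{eq:ladder}
[a,f_i[p]]=f_i[a_ip].
\end{equation}
For the coefficients of $\log(u^{-1}\mcY_j(u))$, such polynomials are provided by~\eqref{eq:conjugation}. By a \emph{weight} we mean a joint eigenvalue of $\mcA$, viewed as a function on $\mcA$. For $x\in\mbC$, define a function $\beta_{i,x}$ on~$\mcA$ by $\beta_{i,x}(a):=a_i(x)$. The next lemma adapts a standard argument from the theory of $q$-characters, cf.~\cite{MY12}.

\begin{lemma}\label{lemma:ladder}
Let $\chi$ be a weight of $W_n$. Suppose that the corresponding eigenvalue $\psi(u)$ of $\mcY_i(u)\mcY_{i+1}(u)^{-1}$ is a rational function with a pole at $x$. Then $\chi+\beta_{i,x}$ is a weight of $W_{n+1}$, or $\chi-\beta_{i,x}$ is a weight of $W_{n-1}$.
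\end{lemma}
\begin{proof}
Consider the polynomials $p$ such that $f_i[p]$ vanishes on $W_{n-1}\oplus W_n$. They form a subspace of finite codimension. By~\eqref{eq:ladder}, it is stable under multiplication by every $a_i$. Since $\log g_2=u^{-1}+(\xi-\frac12)u^{-2}+\ldots$, this subspace is an ideal. Write its generator as $(\xi-x)^mp$, where $m\ge0$ and $p(x)\ne0$. Then $(\operatorname{ad}a-a_i(x))^mf_i[p]$ vanishes on $W_{n-1}\oplus W_n$ for all $a\in\mcA$. So, on this space, $f_i[p]$ shifts the weights of generalized eigenvectors by $\beta_{i,x}$.

\medskip

Suppose that neither of the two weights occurs. Then, for every $q\in\mbC[\xi]$, the diagonal block of $[e_i[q],f_i[p]]$ on the generalized $\chi$-eigenspace in $W_n$ is zero. By~\eqref{eq:ef}, the coefficient of $u^{-1}$ in $q(u)p(u)\psi(u)$ vanishes for all $q$. Hence $p\psi$ is a polynomial, which contradicts $p(x)\ne0$.
\end{proof}

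\medskip

\subsection{Adding boxes}

A \emph{box} of $\mu$ is a triple $(j,k,r)$ with $k\ge1$ and $1\le r\le\mu^j_k$, where $j$ is taken modulo $N$. Its \emph{label} is the pair
$$
(i,x)=(j-k,\,h_j+k-r),
$$
considered up to the equivalence $(i,x)\sim(i+N,x+\kappa)$. We see from~\eqref{eq:eigenvalues} that adding a box with the label $(i,x)$ multiplies $y_i^\mu$ by $\frac{u-x-1}{u-x}$ and $y^\mu_{i+1}$ by $\frac{u-x+1}{u-x}$, and does not change $y^\mu_{i+2},\ldots,y^\mu_{i+N-1}$. Also, $\mcY_i(u)v=(u-h_i)v$. Let $\chi_\emptyset$ be the weight of $v$. Comparing with~\eqref{eq:conjugation}, we conclude that the series $y_i^\mu$ correspond to the function
$$
\chi_\mu:=\chi_\emptyset+\sum\beta_{i,x},
$$
where the sum is over the labels of the boxes of $\mu$. We will also use the formula
\begin{equation}\label{eq:psi}
\frac{y^\mu_i(u)}{y^\mu_{i+1}(u)}=(u-h_i+\mu^i_1)\prod_{k\ge1}\frac{(w_k+\mu^{i+k}_{k+1})(w_k+1+\mu^{i+k}_{k-1})}{(w_k+\mu^{i+k}_k)(w_k+1+\mu^{i+k}_k)},\qquad w_k:=u-h_{i+k}-k,
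\end{equation}
in which the factor containing $\mu^{i+1}_0$ is omitted.

\medskip

Assume first that $h_j-h_k\notin\mbZ$ for $j\ne k$. In particular, $\alpha\ne0$. Let $\mcA$ consist of the coefficients of the series $\log(u^{-1}\mcY_j(u))$. The functions $\beta_{i,x}$ with inequivalent labels are linearly independent over $\mbZ$. Indeed, let $n(i,x)$ be the coefficients of a finite relation. Evaluating it on $\log(u^{-1}\mcY_i(u))$, we get $n(i,x)=n(i-1,x+1)$. Hence $n(i,x)=n(i-N,x+N)=n(i,x+\alpha)$, and so $n=0$. Moreover, by our assumption on $h$, different boxes have inequivalent labels. Thus the functions $\chi_\mu$ are pairwise distinct.

\medskip

We claim that the weights of the degree $n$ part of $M_h$ are exactly the $\chi_\mu$ with $n$ boxes, each with multiplicity one. This is clear for $n=0$. Suppose that it is true for $n$. Any tuple with $n+1$ boxes is obtained from a tuple $\mu$ with $n$ boxes by adding a box $(j,k,\mu^j_k+1)$, where $k=1$ or $\mu^j_{k-1}>\mu^j_k$. Let $(i,x)$ be the label of this box. Then the $k$-th factor in~\eqref{eq:psi} has a pole at $x$, and the other factors have no zeros or poles in $x+\mbZ$. By linear independence and the induction hypothesis, $\chi_\mu-\beta_{i,x}$ is not a weight in degree $n-1$. So, by Lemma~\ref{lemma:ladder}, $\chi_\mu+\beta_{i,x}$ is a weight in degree $n+1$. We have found as many distinct weights in degree $n+1$ as the dimension of this part of $M_h$, which proves the claim.

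\medskip

In a PBW basis, the matrix entries of the coefficients of $\mcY_i(u)$ are polynomials in $h$ and $\kappa$, and so are the coefficients of $y_i^\mu(u)$. Therefore, the resulting factorization of the characteristic polynomial of any linear combination of these operators holds for all $h$ and $\kappa$.

\medskip

\subsection{The eigenvalues of $H$}

By~\eqref{eq:conjugation}, $Z(u)$ commutes with $e_i[p]$ and $f_i[p]$ for $1\le i\le N-1$, while
\begin{equation}\label{eq:Z ladder}
Z(u)f_0[p]Z(u)^{-1}=f_0[gp],\qquad Z(u)e_0[p]Z(u)^{-1}=e_0[g^{-1}p],
\end{equation}
where
$$
g:=\frac{(u-\xi+1)(u-\xi-\alpha)}{(u-\xi)(u-\xi-\alpha+1)}=1-\frac\alpha{(u-\xi)(u-\xi-\alpha+1)}.
$$
So the eigenvalue of $Z(u)/Z_\emptyset(u)$ is the product of the values $g|_{\xi=x}$ over the boxes with labels of the form $(0,x)$. For these boxes,
\begin{equation}\label{eq:zero boxes}
x=h_k+k-r,\qquad k\ge1,\quad 1\le r\le\mu^k_k.
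\end{equation}
Since $\tr U_0$ is a scalar on $M_h$, we can write $Z(u)=Z_\emptyset(u)(1-c_2u^{-2}-c_3u^{-3}-\ldots)$ with some operators $c_k$. By~\eqref{eq:Liouville}, the operators $H_2$ and $H_3$ differ from their eigenvalues on $v$ by $2c_2$ and $3c_3+(3-2N)c_2$, respectively. Therefore,
\begin{equation}\label{eq:H and c}
H=H_\emptyset+c_3-(N-1)c_2.
\end{equation}
A box from~\eqref{eq:zero boxes} contributes $\alpha$ to the eigenvalue of $c_2$ and $\alpha(2x+\alpha-1)$ to that of $c_3$. Hence it contributes $\alpha(2x+\kappa)$ to the eigenvalue of $H$. Summing over $r$ and $k$, we get~\eqref{eq:eigenvalue of H}. Theorem~\ref{theorem:spectrum} is proved.

\medskip

\section{Proof of the theorem on the half-wave maps hierarchy}

In this section $N=2$ and $h=(-s,s)$.

\subsection{The limit to the critical level}

At $\alpha=0$ we have $g=1$, so $Z(u)$ commutes with the Chevalley generators. It also commutes with the central elements $\tr U_n$. Therefore $Z(u)=Z_\emptyset(u)$ on $M_h$. Since all matrix entries are polynomials in $\kappa$, the limit $K(u)$ exists. It inherits from $Z(u)$ the commutativity with itself, with $T(v)$ and with the $\mcY_i(v)$. It also commutes with $e_1[p]$ and $f_1[p]$, and~\eqref{eq:Z ladder} gives
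\begin{equation}\label{eq:K ladder}
[K(u),f_0[p]]=f_0\left[\frac p{(u-\xi)(u-\xi+1)}\right],\qquad[K(u),e_0[p]]=-e_0\left[\frac p{(u-\xi)(u-\xi+1)}\right].
\end{equation}

\medskip

From now on $\kappa=-2$. The elements $\tr U_n$ with $n>0$ act on $M_h$ by zero. Hence a vector of degree $n$ lies in the kernel of $M_h\to\mcR_s$ if and only if it is killed by all products $e_{i_1}[p_1]\cdots e_{i_n}[p_n]$ with $i_1,\ldots,i_n\in\{0,1\}$. By~\eqref{eq:K ladder}, this condition is preserved by $K(u)$. So $K(u)$ descends to~$\mcR_s$.

\medskip

\subsection{The operator $Q$}

By~\eqref{eq:H and c}, the limit $\mcE$ of $(H-H_\emptyset)/\alpha$ is the difference of the coefficients of $u^{-3}$ and $u^{-2}$ in $K(u)$. Theorem~\ref{theorem:Lax} gives $[\mcE,L]=[L,B]$. Let us show that $\mcE=Q$ on $\mcR_s$.

\medskip

On $\mcR_s$ all matrices $U_n$ are traceless. For traceless $2\times2$ matrices $A,A'$ with operator entries we have
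$$
\tr_1\big(A^{(1)}A'^{(2)}P\big)=\tr(AA')-AA'.
$$
Indeed, both sides are bilinear, and for numerical matrices this is the identity $A'A+AA'=\tr(AA')$. Using~\eqref{eq:matrix currents}, for $m\ge1$ and $n\ge0$ we obtain
$$
[\tr(U_{-m}U_m),U_n]=2(U_{-m}U_{m+n})^\circ-2(U_{n-m}U_m)^\circ-\kappa n\delta_{mn}U_n,
$$
where $A^\circ:=A-\frac12\tr A$. Multiplying by $m$ and summing, we get
$$
[Q,U_n]=-2\sum_{j\ge1}\min(j,n)(U_{n-j}U_j)^\circ-\kappa n^2U_n=[\mcE,U_n]^\circ=[\mcE,U_n].
$$
So the operator $\mcE-Q$ has degree zero, kills $v$, and commutes with $e_0[1]$ and $e_1[1]$. In $\mcR_s$, a vector of positive degree killed by $e_0[1]$ and $e_1[1]$ is zero. By induction on the degree, $\mcE=Q$. Together with Section~\ref{subsection:explicit}, this proves parts~1 and~2 of Theorem~\ref{theorem:HWM}.

\medskip

\subsection{The spectrum}

We start with the elementary half of the Kac--Kazhdan character formula~\cite{KK79}.

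\begin{lemma}\label{lemma:bound}
The dimension of the degree $n$ part of $\mcR_s$ is at most the number of pairs of strict partitions with $n$ boxes.
\end{lemma}
\begin{proof}
Consider the associated graded of $\mcR_s$ with respect to the PBW filtration. It is a quotient of the polynomial ring in the variables
$$
a_m=E_{12}\big(\tfrac{1-m}2\big),\quad b_m=E_{21}\big(\tfrac{-1-m}2\big)\quad\text{($m$ odd)},\qquad d_m=E_{11}\big(-\tfrac m2\big)-E_{22}\big(-\tfrac m2\big)\quad\text{($m$ even)},
$$
where $m\ge1$ is the degree. The symbols $\frac12\sum_{i+j=2m}d_id_j+2\sum_{i+j=2m}a_ib_j$ of the elements $\Theta_{-m}$, $m\ge1$, vanish in this quotient. Choose a monomial order that, in a given degree, prefers a smaller sum of squares of the indices. The leading monomials of the symbols are then $d_m^2$ for even $m$ and $a_mb_m$ for odd $m$. They are pairwise coprime, so the monomials not divisible by any of them have the generating series
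$$
\prod_{m\text{ odd}}(1-q^m)^{-2}=\prod_{m\ge1}(1+q^m)^2.
$$
These monomials span the quotient.
\end{proof}

\medskip

Let $2s\notin\mbZ$. We apply Section~\ref{section:spectrum} to $W=\mcR_s$, adding the coefficients of $K(u)$ to the family~$\mcA$. This is allowed by~\eqref{eq:K ladder}. The functions $\beta_{i,x}$ with inequivalent labels are again linearly independent. Indeed, evaluating a relation on $K(u)$ we get $n(0,x)=0$, and then evaluating it on $\log(u^{-1}\mcY_1(u))$ we get $n(1,x)=0$.

\medskip

Different boxes can now have equivalent labels. However, the number $i+x=h_j+j-r$ depends only on the equivalence class of the label, and it determines $j\in\{1,2\}$ and $r$. So $\chi_\mu$ determines the numbers
$$
\ell_{j,r}(\mu):=|\{k\mid\mu^j_k\ge r\}|,
$$
and the functions $\chi_\mu$ are pairwise distinct.

\medskip

We prove by induction on $n$ that the weights of $W_n$ are exactly the $\chi_\mu$, where $\mu$ is a pair of strict partitions with $n$ boxes, each with multiplicity one. Take a strict pair with $n+1$ boxes, and remove the last box $(j,k,r)$ from the last row of one of its two partitions. We get a strict pair~$\mu$ such that
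$$
\mu^j_l>r\ \text{ for $l<k$},\qquad\mu^j_k=r-1,\qquad\mu^j_l=0\ \text{ for $l>k$}.
$$
Let $(i,x)$ be the label of the removed box, and consider~\eqref{eq:psi} at $u=x$. The factors that involve the other partition have no zeros or poles there, since $2s\notin\mbZ$. For $l\equiv k\pmod2$ we have $w_l=-r$. So the $l$-th factor is finite and nonzero if $l<k$, has a pole if $l=k$, and is identically $1$ if $l>k$. If $k$ is even, the factor in front of the product equals $\mu^j_1-r\ne0$. Thus $x$ is a pole of~\eqref{eq:psi}.

\medskip

Suppose that $\chi_\mu-\beta_{i,x}=\chi_\nu$ for a pair of partitions $\nu$. Then $\ell_{j,r}(\nu)=k-2$ and $\ell_{j,r+1}(\nu)=k-1$, which is impossible. By the induction hypothesis and Lemma~\ref{lemma:ladder}, $\chi_\mu+\beta_{i,x}$ is a weight of $W_{n+1}$. Hence all strict pairs with $n+1$ boxes occur, and Lemma~\ref{lemma:bound} completes the induction.

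\medskip

Finally, by~\eqref{eq:K ladder}, the eigenvalue of $K(u)$ is the sum of $\frac1{u-x}-\frac1{u-x+1}$ over the boxes~\eqref{eq:zero boxes}. This sum is~\eqref{eq:eigenvalue of K}. The eigenvalue of $Q=\mcE$ is the sum of $2x-2$ over the same boxes. Since $h_k+k=1-s$ for odd $k$ and $h_k+k=s+2$ for even $k$, it equals~\eqref{eq:eigenvalue of Q}. Theorem~\ref{theorem:HWM} is proved.

\medskip

\end{document}
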